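\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{When random is optimal: Monochromatic solutions of $ax+by=az+bw$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear equation is common over the integers if a random $2$-coloring of $[N]=\{1,\dots,N\}$ asymptotically minimizes its number of monochromatic solutions. Dong, Mani, Pham and Tidor asked for which $a<b$ the equation $ax+by=az+bw$ is common, and showed that $(a,b)=(1,2)$ is not such a pair. We prove that the equation is uncommon whenever $b/a\le3.925$ and common whenever $b/a\ge3.975$. This answers their question for every ratio outside an interval of length $1/20$, and completely for $a\le13$. It gives the first common equations other than $x_1+\dots+x_m=y_1+\dots+y_m$. The proof passes to colorings of a continuous interval, as in the work of Greenwood, Kariv and Williams on arithmetic progressions, and cuts the resulting quadratic form into finite pieces that can be checked by hand.
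\end{abstract}

\section{Introduction}

Color each element of $[N]$ red or blue. Fix $m\ge2$ and positive integers $\mathbf b=(b_1,\dots,b_m)$, and look at the solutions in $[N]$ of
\begin{equation}\label{eq:main}
b_1x_1+\dots+b_mx_m=b_1y_1+\dots+b_my_m .
\end{equation}
How few of them can be monochromatic? Let $P_{\mathbf b}(N)$ be the smallest possible fraction. Tossing a fair coin for each integer shows that $P_{\mathbf b}(N)\le2^{1-2m}+O(1/N)$. We call the equation \emph{common} if $P_{\mathbf b}(N)\to2^{1-2m}$, and \emph{uncommon} if $\limsup P_{\mathbf b}(N)<2^{1-2m}$. One family is known to be common.

\begin{thm}[Costello and Elvin, {\cite[Appendix A]{CE}}]
The equation $x_1+\dots+x_m=y_1+\dots+y_m$ is common.
\end{thm}

Costello and Elvin conjectured that every equation of the form \eqref{eq:main} is common. Dong, Mani, Pham and Tidor \cite{DMPT} disproved this with the equation $x+2y=z+2w$, using a test function found by computer. They then asked which equations \eqref{eq:main} are common, and in particular for which $a,b$ the equation
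\begin{equation}\label{eq:four}
ax+by=az+bw
\end{equation}
is common \cite[Section 5]{DMPT}. Their computations suggested that small and large ratios $b/a$ behave differently, and they left both regimes open. To our knowledge, $b/a=1$ and $b/a=2$ were the only decided cases with $a\le b$.

Our main result settles both regimes and locates the change between them.

\begin{thm}\label{thm:main}
Let $a<b$ be positive integers.
\begin{enumerate}
\item[(i)] If $b/a\le3.925$, then \eqref{eq:four} is uncommon.
\item[(ii)] If $b/a\ge3.975$, then \eqref{eq:four} is common. In every $2$-coloring of $[N]$, a fraction at least $1/8-O_{a,b}(1/N)$ of the solutions is monochromatic.
\end{enumerate}
In particular, for $a\le13$ the equation is common if and only if $b\ge4a$.
\end{thm}

The last sentence follows because $4-1/13<3.925$. We do not decide the ratios strictly between $3.925$ and $3.975$.

\begin{proof}[Sketch of proof]
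In Section \ref{sec:transfer} we replace each integer by a short interval. The continuous count of solutions is then an average of discrete counts of near-solutions, and each of these is at most the count of exact solutions (Lemma \ref{lem:bead}). This reduces the theorem to deciding whether a quadratic form $Q$ on even functions is nonnegative (Lemma \ref{lem:Q}).

For (i), we multiply a fixed function by a sum of rapid oscillations. The frequencies form a set that is almost invariant under multiplication by $a$ and $b$. Their phases reverse the sign of the cross term in $Q$ (Lemma \ref{lem:twist}), after which a function with three blocks makes the form negative (Lemma \ref{lem:test}).

For (ii), we write $Q$ as an integral of finite-dimensional forms attached to chains $s,s+1,s+2,\dots$ (Lemma \ref{lem:chains}). For each ratio, at most two chain lengths occur. Different chains interact, but a multiplier separates them (Lemma \ref{lem:cert}). What remains is a short list of inequalities, which we verify in Lemma \ref{lem:exist}.
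\end{proof}

The argument for (i) also gives an obstruction for any number of variables. By a \emph{character} we mean a homomorphism from the multiplicative group $\mathbb Q_{>0}$ to the unit circle.

\begin{thm}\label{thm:general}
Equation \eqref{eq:main} is uncommon if some character $\chi$ satisfies
\[
2\,\Big|\sum_{i=1}^m\chi(b_i)\,b_i^{m-1}\Big|^2<\sum_{i=1}^mb_i^{2m-2}.
\]
\end{thm}

For example, this applies to $\mathbf b=(1,2,3)$, with $\chi(2)=1$ and $\chi(3)=-1$. It also applies to distinct primes $b_1<\dots<b_m$ with $b_m^{m-1}\le\sum_{i<m}b_i^{m-1}$, since the sum on the left can then be made zero.

We use the asymptotic notion of commonness, as in \cite{CE} and the introduction of \cite{DMPT}. The formal definition in \cite[Definition 2.1]{DMPT} asks for more: the lower bound must hold with no error term, for all $[0,1]$-valued colorings and all large $N$. Our uncommon equations fail that requirement too. In Section \ref{sec:exact} we show that \eqref{eq:four} meets it once $b/a$ exceeds an absolute constant.

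\section{Background}

Random colorings of $[N]$ are rarely optimal. Robertson and Zeilberger \cite{RZ} and Schoen \cite{Sch} found the minimum for $x+y=z$, and it lies below the random value. Parrilo, Robertson and Saracino \cite{PRS} beat the random value for $3$-term arithmetic progressions. Butler, Costello and Graham \cite{BCG} did so for all three-point constellations, and Costello and Elvin \cite{CE} for all three-term equations. Yang and Mao \cite{YM} recently treated all constellations with at least three points, by finding a negative direction for the second variation at the random coloring.

Over finite fields, Fox, Pham and Zhao \cite{FPZ} showed that an equation with an even number of terms is common exactly when its coefficients cancel in pairs. Periodic colorings carry their uncommon examples over to $[N]$, as explained in \cite{CE,DMPT}. So \eqref{eq:four} is the only kind of four-term equation whose status was in doubt.

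The closest earlier work is \cite{DMPT}. There the count for \eqref{eq:four} is split into a constant, a quadratic form and a nonnegative quartic form. A continuous kernel is attached to the quadratic form, and the equation is shown to be uncommon if that kernel is not positive semidefinite. Our form $Q$ is a version of this kernel, and we use the same splitting. We add the converse implication and, more importantly, determine the sign of the form.

We pass to a continuous problem, as do Greenwood, Kariv and Williams \cite{GKW}. They replace integers by \emph{beads} and express the continuous count of progressions through exact and off-by-one discrete progressions. They then cut the continuous problem into quadratic pieces of finitely many types, which they examine by linear programming. Lemma \ref{lem:bead} is an analogue of their bead identity, and our chains loosely resemble their polygons. Since we must allow arbitrarily many blocks, we decompose the solution space and not the space of colorings.

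Several other ingredients are borrowed. Prescribing Fourier coefficients to prove uncommonness is the method of \cite{FPZ}, developed further in \cite{DLZ}. Our frequency sets are the usual multiplicative F{\o}lner sets. Adding a diagonal multiplier to certify a quadratic inequality is standard in semidefinite optimization, and is used for progressions in \cite{PRS}. Lemma \ref{lem:matrix} uses the Schur test, and Section \ref{sec:exact} uses a Sobolev--Gallagher sampling inequality. We prove everything that we need.

\section{From the discrete problem to the continuous one}\label{sec:transfer}

We may assume that $\gcd(b_1,\dots,b_m)=1$. Implied constants may depend on $\mathbf b$ and on any fixed test function. For $F:[N]\to\mathbb R$ and $d\in\mathbb Z$, put
\[
T_{N,d}(F)=\sum_{\substack{\mathbf x,\mathbf y\in[N]^m\\ \sum b_i(x_i-y_i)=d}}\ \prod_{i=1}^mF(x_i)F(y_i).
\]

Let $I=[-\frac12,\frac12]$. Functions on $I$, including the constant function $1$, are extended by zero to $\mathbb R$. For bounded measurable $F:I\to\mathbb R$, write $F_b(t)=F(t/b)/b$ and define
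\[
T(F)=\|F_{b_1}*\dots*F_{b_m}\|^2=\int_{\mathbb R}\prod_{i=1}^m|\widehat F(b_i\xi)|^2\,d\xi .
\]
Norms and inner products are those of $L^2(\mathbb R)$. Equivalently, $T(F)$ is the density at $0$ of $\sum b_i(X_i-Y_i)$ when the point $(\mathbf X,\mathbf Y)\in I^{2m}$ has weight $\prod F(X_i)F(Y_i)$.

\begin{definition}
Divide $I$ into $N$ equal intervals, called beads. For $F:[N]\to\mathbb R$, let $F^*$ be the function equal to $F(x)$ on the $x$th bead.
\end{definition}

\begin{lem}\label{lem:bead}
There are finitely many weights $w_d\ge0$, depending only on $\mathbf b$ and summing to $1$, such that
\[
N^{2m-1}T(F^*)=\sum_dw_dT_{N,d}(F)\le T_{N,0}(F).
\]
If $F:I\to\mathbb R$ is Lipschitz and $F^{(N)}(x)=F(x/N-\frac12)$, then
\begin{equation}\label{eq:riemann}
N^{1-2m}T_{N,0}(F^{(N)})=T(F)+O(1/N).
\end{equation}
\end{lem}

\begin{proof}
Let $\rho$ be the density of $\sum b_i(u_i-v_i)$, where the $u_i$ and $v_i$ are independent and uniform on $[0,1]$. Conditioning on the beads that contain the $2m$ variables gives the identity, with $w_d=\rho(-d)$. The function $\rho$ is the convolution of a probability density with the uniform density on $[0,b_1)$. The integer translates of the latter sum to $1$, so $\sum w_d=1$.

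Let $V(t)$ be the sum of $\prod F(x_i)$ over $\mathbf x$ with $\sum b_ix_i=t$. By Cauchy--Schwarz,
\[
T_{N,d}(F)=\sum_tV(t)V(t-d)\le\sum_tV(t)^2=T_{N,0}(F).
\]

For \eqref{eq:riemann}, choose integers $k_i$ with $\sum b_ik_i=1$. For fixed $d$, the map $x_i\mapsto x_i+dk_i$ matches the tuples counted by $T_{N,0}$ with those counted by $T_{N,d}$. The exceptions are $O(N^{2m-2})$ tuples with a coordinate within $O(1)$ of $1$ or $N$. The weight of a matched tuple changes by $O(1/N)$. Hence $T_{N,d}(F^{(N)})=T_{N,0}(F^{(N)})+O(N^{2m-2})$. Now apply the identity, and note that $(F^{(N)})^*=F+O(1/N)$ uniformly.
\end{proof}

For a bounded even function $f:I\to\mathbb R$, let $Z_i$ be the convolution of $f_{b_i}$ with all the functions $1_{b_j}$, $j\ne i$. Define
\[
Q(f)=2\,\Big\|\sum_iZ_i\Big\|^2-\sum_i\|Z_i\|^2 .
\]

\begin{lem}\label{lem:Q}
\begin{enumerate}
\item[(i)] If $Q(f)<0$ for some smooth even $f$, then \eqref{eq:main} is uncommon.
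\item[(ii)] If $m=2$ and $Q(f)\ge0$ for all bounded even $f$, then $P_{\mathbf b}(N)\ge1/8-O(1/N)$.
\end{enumerate}
\end{lem}

\begin{proof}
When $f$ is even, $\widehat f$ is real. Expanding $\prod_i(\widehat1(b_i\xi)\pm\eta\widehat f(b_i\xi))^2$ gives
\begin{equation}\label{eq:expand}
T(1+\eta f)+T(1-\eta f)=2T(1)+2\eta^2Q(f)+O(\eta^4).
\end{equation}
For $m=2$, the last term is exactly $2\eta^4T(f)$, which is nonnegative.

For (i), fix a small $\eta>0$ such that $F=(1+\eta f)/2$ takes values in $[0,1]$ and $T(F)+T(1-F)<2^{1-2m}T(1)$. Color each $x$ red independently with probability $F^{(N)}(x)$. Only $O(N^{2m-2})$ solutions have a repeated coordinate. By \eqref{eq:riemann}, the expected monochromatic fraction therefore tends to $(T(F)+T(1-F))/T(1)<2^{1-2m}$.

For (ii), let $F$ be the indicator function of the red integers, and let $f$ be the even part of $2F^*-1$. Passing to the even part replaces a Fourier transform by its real part, so it cannot increase $T$. By Lemma \ref{lem:bead} and \eqref{eq:expand} with $\eta=1$,
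\[
T_{N,0}(F)+T_{N,0}(1-F)\ge\frac{N^3}{16}\big(T(1+f)+T(1-f)\big)\ge\frac{N^3}8\,T(1).
\]
By \eqref{eq:riemann}, the total number of solutions is $N^3T(1)+O(N^2)$.
\end{proof}

\section{Proofs in the continuous setting}

\subsection{Oscillations can change the signs in $Q$}

Write $D_bg(t)=g(t+b/2)-g(t-b/2)$. For a complex-valued $\varphi\in L^2(I)$ and a character $\chi$, define
\[
U_i\varphi=b_i^{m-1}\Big(\prod_{j\ne i}D_{b_j}\Big)\big[\varphi(\cdot/b_i)\big],\qquad
R_\chi(\varphi)=2\,\Big\|\sum_i\chi(b_i)U_i\varphi\Big\|^2-\sum_i\|U_i\varphi\|^2 .
\]
Each $U_i$ is a bounded operator. We write $R$ for the form belonging to the trivial character.

\begin{lem}\label{lem:twist}
If $R_\chi(\varphi)<0$ for some $\chi$ and $\varphi$, then \eqref{eq:main} is uncommon.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of products $\prod p^{e_p}$ with $0\le e_p<M$, where $p$ runs over the primes dividing $b_1\cdots b_m$. Let $\Lambda$ be a positive multiple of $2b_1\cdots b_m$. With $e(t)=e^{2\pi\mathrm it}$, put
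\[
h(u)=\varphi(u)\sum_{\omega\in\Omega}\chi(\omega)e(\Lambda\omega u).
\]
The function $e(\Lambda\omega t/b_i)$ is unchanged by each shift $t\mapsto t\pm b_j/2$. Therefore
\begin{equation}\label{eq:Uh}
U_ih(t)=\chi(b_i)\,U_i\varphi(t)\sum_{\lambda\in\Omega/b_i}\chi(\lambda)e(\Lambda\lambda t).
\end{equation}
By the Riemann--Lebesgue lemma, as $\Lambda\to\infty$,
\[
\langle U_ih,U_jh\rangle\longrightarrow\big|(\Omega/b_i)\cap(\Omega/b_j)\big|\,\big\langle\chi(b_i)U_i\varphi,\chi(b_j)U_j\varphi\big\rangle .
\]
As $M\to\infty$, each of these intersections has size $(1-o(1))|\Omega|$. So we can fix $M$ such that $R(h)$ has a negative limit as $\Lambda\to\infty$.

Next we adjust the parity. Put $\tilde h(u)=(-1)^{m-1}h(-u)$. Then $U_i\tilde h(t)=U_ih(-t)$, so $R(\tilde h)=R(h)$. All the frequencies in \eqref{eq:Uh} are positive, so $\langle U_ih,U_j\tilde h\rangle\to0$. Thus $R(h+\tilde h)<0$ for large $\Lambda$.

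The operators $U_i$ are real, so $R$ is negative on the real part or on the imaginary part of $h+\tilde h$. Approximating that part in $L^2$, we obtain a real smooth function $k$, compactly supported in the interior of $I$, with
\[
k(-u)=(-1)^{m-1}k(u)\qquad\text{and}\qquad R(k)<0 .
\]
The derivative $f=k^{(m-1)}$ is even. Since $1_b*g'=D_bg/b$, its functions $Z_i$ satisfy $Z_i=U_ik/(b_1\cdots b_m)$. Hence $Q(f)<0$, and Lemma \ref{lem:Q}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\varphi=1$. Then $\varphi(\cdot/b_i)=D_{b_i}H$ almost everywhere, where $H$ is the indicator function of $(0,\infty)$. So $U_i\varphi=b_i^{m-1}\Psi$, where $\Psi=D_{b_1}\cdots D_{b_m}H$ does not depend on $i$. Also $\Psi\ne0$, since it equals $1$ immediately to the right of $-\frac12\sum b_j$. The hypothesis now says that $R_\chi(\varphi)<0$.
\end{proof}

From here on, $\mathbf b=(a,b)$ and $r=b/a>1$. Rescaling $t$ multiplies $Q$ and $R_\chi$ by positive constants, so we compute them with the coefficients $(1,r)$.

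\begin{lem}\label{lem:test}
If $1<r\le3.925$, then \eqref{eq:four} is uncommon.
\end{lem}

\begin{proof}
Take $\chi(q)=q^{\pi\mathrm i/\log r}$, so that $\chi(b)=-\chi(a)$. Theorem \ref{thm:general} applies when $2(r-1)^2<r^2+1$, which holds for $1<r<2+\sqrt3$. We may therefore assume that $r\ge3$.

Let $\varphi=1+\delta$ for $|u|<\frac12-\frac1r$, and let $\varphi=1$ on the rest of $I$. The function $A=U_1\varphi=D_r\varphi$ consists of a copy of $\varphi$ centered at $-r/2$ and a copy of $-\varphi$ centered at $r/2$. The function $B=U_2\varphi=rD_1[\varphi(\cdot/r)]$ is odd. On the negative axis it equals $r$ on the unit interval centered at $-r/2$, equals $r\delta$ on the next unit interval to the right, and vanishes elsewhere. Hence
\begin{gather*}
\|A\|^2=2+2(1-2/r)(2\delta+\delta^2),\qquad\|B\|^2=2r^2(1+\delta^2),\\
\langle A,B\rangle=2r+2\delta(r-2).
\end{gather*}
With $\delta=1/5$, we get
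\[
R_\chi(\varphi)=\|A\|^2+\|B\|^2-4\langle A,B\rangle=\frac2{25r}\,(26r^3-120r^2+76r-22).
\]
The cubic is increasing for $r\ge3$, and its value at $3.925$ is $-0.2309\ldots$. Apply Lemma \ref{lem:twist}.
\end{proof}

\subsection{The form $Q$ splits along chains}

Assume that $r\ge3$, and translate $I$ to $[0,1]$. An even function $f$ now satisfies $f(1-u)=f(u)$. Let $g(u)=\int_{-\infty}^uf$. Then
\begin{equation}\label{eq:XY}
Q(f)=\int_0^{r+1}(X^2+Y^2+4XY)\,dt,
\end{equation}
where
\[
X(t)=\frac{g(t)-g(t-r)}r,\qquad Y(t)=g\Big(\frac tr\Big)-g\Big(\frac{t-1}r\Big).
\]
Define $c$ and $h$ by $g(1)=2rc$ and $g(u)=r(c+h(u))$ for $u\in[0,1]$. The symmetry of $f$ gives $h(1-u)=-h(u)$, so $\int_0^1h=0$.

\begin{definition}
For $s\in(0,1)$ with $r-s\notin\mathbb Z$, the \emph{chain} of $s$ consists of the points $s,s+1,\dots,s+\ell-1$ of $s+\mathbb Z$ that lie in $(0,r)$. Its \emph{length} is $\ell=\ell(s)$. We put $s'=r-(s+\ell-1)$ and
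\[
G_j=G_j(s)=r\,h\Big(\frac{s+j-1}r\Big)\qquad(1\le j\le\ell).
\]
\end{definition}

The length is $\lfloor r\rfloor$ or $\lceil r\rceil$, and $\int_0^1\ell(s)\,ds=r$. The chain of $s'$ is the mirror image of the chain of $s$. In particular, $s\mapsto s'$ preserves both Lebesgue measure and $\ell$. For $G\in\mathbb R^\ell$, write
\[
E(G)=\sum_{j=1}^{\ell-1}(G_{j+1}-G_j)^2,
\]
and set
\[
\kappa=\frac{(r-2)^2}{r^2+6r-1}.
\]

\begin{lem}\label{lem:chains}
For every bounded even $f$,
\begin{align*}
Q(f)\ge\int_0^1\Big[&E(G)+G_1^2+G_\ell^2-\frac\kappa2(G_1-G_\ell)^2\\
&+h(s)^2+4h(s)G_1+h(s')^2-4h(s')G_\ell\Big]\,ds .
\end{align*}
\end{lem}

\begin{proof}
The points of $s+\mathbb Z$ in $(0,r+1)$ are $s,s+1,\dots,s+\ell$. The values of $X$ and $Y$ there are as follows:
\[
\begin{array}{c|ccc}
t&s&s+j\ \ (1\le j<\ell)&s+\ell\\ \hline
X(t)&c+h(s)&2c&c+h(s')\\
Y(t)&rc+G_1&G_{j+1}-G_j&rc-G_\ell
\end{array}
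\]
Sum $X^2+Y^2+4XY$ over these points and integrate over $s$. The terms $ch(s)$ and $ch(s')$ integrate to zero. After integration, the coefficient of $c^2$ is
\[
2+4(r-1)+2r^2+8r=2(r^2+6r-1).
\]
The middle values of $Y$ telescope to $G_\ell-G_1$, so the remaining terms involving $c$ add up to $2(r-2)c(G_1-G_\ell)$. By completing the square,
\[
2(r^2+6r-1)c^2+2(r-2)c(G_1-G_\ell)\ge-\frac\kappa2(G_1-G_\ell)^2 .
\]
The terms not involving $c$ are the other terms in the statement.
\end{proof}

We will bound each chain with the following finite-dimensional inequality.

\begin{lem}\label{lem:matrix}
Let $\ell\ge3$, $\sigma\in\mathbb R$ and $0\le\tau\le8/\ell^2$. Suppose there are positive numbers $v_1,\dots,v_\ell$ with $v_j=v_{\ell+1-j}$ and
\begin{equation}\label{eq:v}
v_2\le(2-\sigma)v_1,\qquad v_{j-1}+v_{j+1}\le(2-\tau)v_j\quad(1<j<\ell).
\end{equation}
Then every $G\in\mathbb R^\ell$ satisfies
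\[
K(G):=E(G)+(1-\sigma)(G_1^2+G_\ell^2)-\tau\sum_{1<j<\ell}G_j^2\ \ge\ \frac{1-\sigma+\tau}2\,(G_1-G_\ell)^2 .
\]
\end{lem}

\begin{proof}
The inequalities $2G_jG_{j+1}\le(v_{j+1}/v_j)G_j^2+(v_j/v_{j+1})G_{j+1}^2$, together with \eqref{eq:v}, show that $K\ge0$.

The form $K$ is invariant under reversing the coordinates. So $K(G)$ is the sum of its values on the symmetric and antisymmetric parts of $G$. Only the antisymmetric part contributes to $G_1-G_\ell$, so we may assume that $G_{\ell+1-j}=-G_j$. Cauchy--Schwarz then gives
\[
G_j^2=\tfrac14(G_j-G_{\ell+1-j})^2\le\tfrac14|\ell+1-2j|\,E(G).
\]
Summing over $j$ gives $\sum_jG_j^2\le\ell^2E(G)/8$. Therefore
\[
K(G)=E(G)-\tau\sum_{j=1}^\ell G_j^2+2(1-\sigma+\tau)G_1^2\ge2(1-\sigma+\tau)G_1^2,
\]
which is the claim.
\end{proof}

The numbers $h(s)$ and $h(s')$ in Lemma \ref{lem:chains} are themselves values on other chains, scaled by $1/r$. The next definition lists what is needed to separate the chains from one another.

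\begin{definition}
A \emph{certificate} for $r$ consists of a bounded measurable function $\mu:(0,1)\to[0,\infty)$, a number $\tau\ge0$, and a number $\sigma_\ell$ for each chain length $\ell$ that occurs. Writing $\nu(u)=\mu(u)+\mu(1-u)$, we require:
\begin{enumerate}
\item[(C1)] $\nu(u)\le\tau r^3$ for $1/r<u<1-1/r$;
\item[(C2)] $\dfrac4{1+\mu(s)}+\dfrac{\nu(s/r)}{r^3}\le\sigma_{\ell(s)}$ for almost every $s\in(0,1)$;
\item[(C3)] for each $\ell$, some positive symmetric vector $v$ satisfies \eqref{eq:v} with $\sigma=\sigma_\ell$;
\item[(C4)] for each $\ell$, we have $\tau\le8/\ell^2$ and $1-\sigma_\ell+\tau\ge\kappa$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:cert}
If $r$ has a certificate, then $Q(f)\ge0$ for every bounded even $f$.
\end{lem}

\begin{proof}
Completing the square gives
\[
h(s)^2+4h(s)G_1\ge-\mu(s)h(s)^2-\frac{4G_1^2}{1+\mu(s)},
\]
and the same holds with $s'$ and $-G_\ell$ in place of $s$ and $G_1$. We now move the terms $\mu h^2$ to the chains on which those values of $h$ lie. Since $h^2$ is symmetric about $1/2$,
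\begin{align*}
\int_0^1\big(\mu(s)h(s)^2+\mu(s')h(s')^2\big)\,ds&=\int_0^1\nu(u)h(u)^2\,du\\
&=\int_0^1\frac1{r^3}\sum_{j=1}^{\ell(s)}\nu\Big(\frac{s+j-1}r\Big)G_j^2\,ds .
\end{align*}
In the last sum, the value of $\nu$ is $\nu(s/r)$ for $j=1$ and $\nu(s'/r)$ for $j=\ell$. For all other $j$, the argument of $\nu$ lies in $(1/r,1-1/r)$.

Substitute these facts into Lemma \ref{lem:chains}. Using (C1), and (C2) at both $s$ and $s'$, we obtain
\[
Q(f)\ge\int_0^1\Big[K(G)-\frac\kappa2(G_1-G_\ell)^2\Big]\,ds,
\]
where $K$ is formed with $\sigma_{\ell(s)}$ and $\tau$. By (C3), (C4) and Lemma \ref{lem:matrix}, the integrand is nonnegative.
\end{proof}

\subsection{Certificates exist for all ratios from $3.975$ on}

\begin{lem}\label{lem:exist}
Every real $r\ge3.975$ has a certificate.
\end{lem}

\begin{proof}
For $3\le r\le5$ we have $\kappa\le1/6$, because this inequality is equivalent to $(r-1)(r-5)\le0$. So (C4) will be immediate in the first three of our four ranges.

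\medskip
\noindent\emph{Range 1: $3.975\le r\le4$.} The possible lengths are $3$ and $4$. Take
\[
\mu=6,\qquad\tau=0.1911,\qquad\sigma_3=\sigma_4=0.7626 .
\]
Since $r^3>62.8$, we have $\nu=12<\tau r^3$. Also $4/7+\tau<0.7626$. This gives (C1) and (C2). For (C3), use the vectors $(1,1.237,1)$ and $(1,1.237,1.237,1)$. They work because $1.237<2-0.7626$ and $(2-\tau)\cdot1.237>2.237$.

\medskip
In the next two ranges, $4<r\le5$. Put $\varepsilon=r-4$. The chain of $s$ has length $5$ if $s<\varepsilon$, and length $4$ if $s>\varepsilon$. In both ranges we take
\[
\tau=\frac16,\qquad\sigma_4=\frac45,\qquad\sigma_5=\frac{32}{49}.
\]
The vectors $(5,6,6,5)$ and $(49,66,72,66,49)$ satisfy \eqref{eq:v} with equality, so (C3) holds. It remains to choose $\mu$.

\medskip
\noindent\emph{Range 2: $4<r<2+\sqrt5$.} Here $\varepsilon r<1$. Give each point of $(0,1)$ a \emph{level}, and let $\mu$ take the value $\mu_j$ on level $j$:
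\[
\begin{array}{c|cccc}
\text{level }j&0&1&2&3\\ \hline
\text{points}&s<\varepsilon&\varepsilon\le s<\varepsilon r&\varepsilon r\le s<\varepsilon r^2&s\ge\varepsilon r^2\\
\mu_j&8&5.762&5.385&16/3
\end{array}
\]
We always have $r^3>64=12\mu_3$. Since $\varepsilon r^k$ increases with $r$, we also have
\begin{align}
\varepsilon r^3>1&\ \Longrightarrow\ r>4.015\ \Longrightarrow\ r^3>64.7>12\mu_2,\label{eq:i1}\\
\varepsilon r^2>1&\ \Longrightarrow\ r>4.06\ \Longrightarrow\ r^3>66.9>6(\mu_1+\mu_2),\label{eq:i2}\\
\varepsilon r>\tfrac12&\ \Longrightarrow\ r>4.12\ \Longrightarrow\ r^3>69.9>12\mu_1.\label{eq:i3}
\end{align}
No point above $1/r$ has level $0$. If such a point has level $2$, then \eqref{eq:i1} applies. If a point $u\ge1/2$ has level $1$, then \eqref{eq:i3} applies. Consequently,
\begin{equation}\label{eq:twelfth}
\mu(u)\le r^3/12\quad\text{if $u\ge1/2$, or if $u>1/r$ and $u$ has level at least $2$.}
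\end{equation}

To check (C1), we may assume that $1/r<u\le1/2$. If $u$ has level at least $2$, or if $u$ and $1-u$ both have level $1$, then \eqref{eq:twelfth} gives $\nu(u)\le r^3/6$. Otherwise $u$ has level $1$ and $1-u$ has level at least $2$. Then $\varepsilon r>1/r$, and \eqref{eq:i2} gives $\nu(u)\le\mu_1+\mu_2<r^3/6$.

To check (C2), let $s$ have level $j$. Then $s/r$ has level at least $\max(j-1,0)$, and $1-s/r>1/2$. By \eqref{eq:twelfth}, the left side of (C2) is at most
\[
\frac4{1+\mu_j}+\frac{\mu_{\max(j-1,0)}}{64}+\frac1{12}.
\]
For $j=0$ this equals $47/72$, which is less than $32/49$. For $j=1,2,3$ it is less than $0.79988$, $0.79984$ and $0.79906$ respectively, and so less than $4/5$.

\medskip
\noindent\emph{Range 3: $2+\sqrt5\le r\le5$.} Let $\mu=22/3$ on $(0,\varepsilon)$ and $\mu=16/3$ elsewhere. If $\varepsilon\le1/2$, then $6\nu\le76<r^3$. If $\varepsilon>1/2$, then $6\nu\le88<r^3$. Thus $\nu\le r^3/6$ everywhere, which gives (C1). Condition (C2) follows from
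\[
\frac{12}{25}+\frac16<\frac{32}{49}\qquad\text{and}\qquad\frac{12}{19}+\frac16<\frac45 .
\]

\medskip
\noindent\emph{Range 4: $r>5$.} Take
\[
\mu=\frac{4r}3,\qquad\tau=\frac8{3r^2},\qquad\sigma_\ell=\frac{12}{4r+3}+\tau .
\]
Then (C1) and (C2) hold with equality.

For (C3), use $v_j=r^2/2+(j-1)(\ell-j)$. Since $\ell<r+1$, we have $v_j\le3r^2/4$. So for $1<j<\ell$,
\[
v_{j-1}+v_{j+1}=2v_j-2\le(2-\tau)v_j .
\]
Also $v_2/v_1\le1+2(r-1)/r^2$. This is at most $2-\sigma_\ell$, because
\[
\frac{12}{4r+3}+\frac2r+\frac2{3r^2}<1\qquad(r\ge5).
\]

For (C4), we have $\ell^2<(r+1)^2<3r^2$, so $\tau<8/\ell^2$. Finally, $1-\sigma_\ell+\tau=(4r-9)/(4r+3)$, and this exceeds $\kappa$ because
\[
(4r-9)(r^2+6r-1)-(4r+3)(r-2)^2=28r^2-62r-3>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Lemma \ref{lem:test}. Part (ii) follows from Lemmas \ref{lem:exist}, \ref{lem:cert} and \ref{lem:Q}(ii).
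\end{proof}

\section{Weighted colorings with no error term}\label{sec:exact}

We now turn to the stricter definition in \cite{DMPT}. Oscillations at the scale of single integers matter here, so we work directly with the discrete count. The constants below are not optimized.

\begin{thm}\label{thm:exact}
Let $a$ and $b$ be coprime, with $r=b/a\ge10^7$, and let $N\ge40b$. Then every $F:[N]\to[0,1]$ satisfies
\[
T_{N,0}(F)+T_{N,0}(1-F)\ge T_{N,0}(1)/8 .
\]
\end{thm}

\begin{proof}
Translate $[N]$ to $\{0,\dots,N-1\}$, and put $f=2F-1$. We have
\[
T_{N,0}(F)=\int_0^1|\widehat F(a\theta)|^2\,|\widehat F(b\theta)|^2\,d\theta .
\]
Averaging $F$ with its reflection does not increase $|\widehat F|$, and the same is true for $1-F$. So we may assume that $f(N-1-x)=f(x)$.

For real $t$, let $S(t)=\sum_{x<t}f(x)$. Let $S_{q,\rho}(t)$ be the same sum restricted to $x\equiv\rho\pmod q$. The solutions of \eqref{eq:four} are given by $z=x+bj$ and $w=y-aj$ with $j\in\mathbb Z$. Expanding the count gives
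\[
8\big(T_{N,0}(F)+T_{N,0}(1-F)\big)=T_{N,0}(1)+A+B+4W+T_{N,0}(f).
\]
Here $A$ and $B$ are the sums of $f(x)f(z)$ and of $f(y)f(w)$ over all solutions. Each of the other four pairs of variables contributes $W$, by the symmetry of $f$. Explicitly,
\begin{align*}
A&=\frac1r\sum_{\rho\bmod b}\int_{\mathbb R}\big(S_{b,\rho}(t)-S_{b,\rho}(t-rN)\big)^2dt,\\
B&=r\sum_{\rho\bmod a}\int_{\mathbb R}\big(S_{a,\rho}(t)-S_{a,\rho}(t-N/r)\big)^2dt,\\
W&=\sum_{j\in\mathbb Z}S(N-b|j|)\,S(N-a|j|).
\end{align*}
The first two formulas hold because the intervals $(x,x+\lambda]$ and $(z,z+\lambda]$ overlap in length $\max(\lambda-|x-z|,0)$. Since $T_{N,0}(f)\ge0$, it is enough to prove that $4W\ge-(A+B)$.

\emph{Bounds from $A$.} We have $\sum_\rho\int_0^{rN}S_{b,\rho}^2\le rA$. Let $c_\rho$ be the sum of $f$ over the class $\rho$ modulo $b$, so that $S_{b,\rho}=c_\rho$ on $(N,rN)$. The function $S_{b,\rho}$ is constant on intervals of length $b$, and its jumps are the values of $f$. These two observations give
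\begin{equation}\label{eq:A}
\sum_\rho c_\rho^2\le\frac{2A}N,\qquad\sum_xf(x)^2\le\frac{4rA}b=\frac{4A}a .
\end{equation}

\emph{Bounds from $B$.} Telescoping in steps of $N/r$ shows that
\[
\sum_\rho\int_0^{2N/r}S_{a,\rho}^2\le\frac{3B}r,\qquad\sum_\rho\int_0^{N+b}S_{a,\rho}^2\le(2r)^2\,\frac Br ,
\]
since $[0,N+b]$ is covered by at most $2r$ steps. We also have $S^2\le a\sum_\rho S_{a,\rho}^2$. The points $aj$ with $1\le j<N/b$ lie in distinct intervals of length $a$ on which $S_{a,\rho}$ is constant, and these intervals end before $2N/r$. Therefore
\begin{equation}\label{eq:B}
\sum_{1\le j<N/b}S(aj)^2\le\frac{3B}r,\qquad\sum_{k=1}^{N+b}S(k)^2\le4bB .
\end{equation}

\emph{Sampling.} Choose an integer $L$ with $\sqrt{ab}\le L\le2\sqrt{ab}$, so that $L\le b$. For integers $k$ and $0\le i<L$,
\[
S(k)^2\le2S(k+i)^2+2i\sum_{k\le x<k+L}f(x)^2 .
\]
Average over $i$, and sum over the points $k=N-bj$. The windows $[k,k+L)$ are disjoint, so \eqref{eq:A} and \eqref{eq:B} give
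\begin{equation}\label{eq:sample}
\sum_{1\le j<N/b}S(N-bj)^2\le\frac{8bB}L+\frac{4LA}a\le8\sqrt r\,(A+B).
\end{equation}

\emph{Conclusion.} Let $C=\sum_\rho c_\rho$. Let $N_\rho$ be the size of the class $\rho$ modulo $b$, so that $|N_\rho-N/b|\le1$. By symmetry, $S(N-aj)=C-S(aj)$ and $\sum_{j\in\mathbb Z}S(N-b|j|)=\sum_\rho c_\rho N_\rho$. Hence
\[
W=C\sum_\rho c_\rho N_\rho-2\sum_{1\le j<N/b}S(N-bj)S(aj).
\]
By \eqref{eq:A}, the first term is at least
\[
\frac{C^2N}b-\Big(\sum_\rho|c_\rho|\Big)^2\ge-\frac{2bA}N\ge-\frac A{20}.
\]
By Cauchy--Schwarz, \eqref{eq:B} and \eqref{eq:sample}, the second term has absolute value at most $2\sqrt{24}\,r^{-1/4}(A+B)\le(A+B)/5$. Thus $4W\ge-(A+B)$.
\end{proof}

\section{Future Work}

The four-term question remains open for $3.925<b/a<3.975$. The undecided pair with the smallest $a$ is $(14,55)$. By Lemma \ref{lem:Q} and the density of smooth functions, each such pair is either common or uncommon, according to the sign of $Q$. Test functions with more blocks and multipliers with more levels should narrow the interval. We do not know whether the common ratios above $1$ form a half-line.

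For six or more variables, Theorem \ref{thm:general} gives a necessary condition for commonness, but we have no matching sufficient condition. The difficulty is that the higher-order terms in \eqref{eq:expand} are no longer obviously nonnegative. Is \eqref{eq:main} always common when one coefficient is much larger than all the others?

It would also be interesting to know how far the constant $10^7$ in Theorem \ref{thm:exact} can be lowered, and whether the two definitions of commonness ever disagree.

\end{document}
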